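\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}

\title{A short proof of Matui's absorption theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Matui's absorption theorem, both in
Melleray's formulation for ample groups and in its original form. The orbit
equivalence is obtained as a product of two involutions, each of which permutes
finite blocks of edges in a suitable Bratteli diagram. The usual \'etale
hypotheses turn out to be unnecessary.
\end{abstract}

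\maketitle

\section{Introduction}

This note is about equivalence relations on the Cantor space $X$ whose classes
are all dense; these are called \emph{minimal}. Two relations $R$, $S$ on $X$
are \emph{orbit equivalent} when $(h\times h)R=S$ for some homeomorphism $h$ of
$X$. Giordano, Putnam and Skau \cite{GPS95} showed that invariant measures
classify minimal $\Z$-actions up to orbit equivalence, and together with Matui
they extended this to $\Z^d$-actions \cite{GMPS10}.

The extension goes through AF relations, that is, tail relations of Bratteli
diagrams, or equivalently orbit relations of Krieger's ample groups
\cite{Krieger}. It rests on an \emph{absorption theorem}. Take a minimal AF
relation $R$, a closed set $K$ which is null for every invariant measure, and a
suitable relation $Q$ on $K$ containing $R|_K$. The theorem says that the
relation $R\vee Q$ generated by $R$ and $Q$ is orbit equivalent to $R$. Early
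versions appear in \cite{GPS04} and \cite{GMPS08}, and the general one is due to
Matui \cite{Matui}. Melleray \cite{Melleray} gave another proof, in terms of
ample groups and clopen partitions, and used it to repair the approach to the
classification theorem taken in \cite{MR}.

The proofs of Matui and Melleray share a plan, which is a form of Putnam's
``Hilbert--Bratteli hotel'' \cite{Putnam}. One places in $X$ a sequence of
copies of $(K,Q)$ converging to a point. One then splits $R$ into a smaller
minimal AF relation, which looks like $R|_K$ on each copy. Finally one shifts the
copies, and extends the shift to an automorphism of the smaller relation. Most of
the work lies in two results: a splitting theorem which realizes a prescribed
subrelation (\cite[Theorem~2.1]{Matui}, \cite[Section~6]{Melleray}), and an
extension theorem for isomorphisms between \'etale subsets
(\cite[Lemma~4.15]{GPS04}, \cite[Section~4]{Melleray}).

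We keep this plan, but make the hotel infinite in both directions. Room $0$ is
$K$, the positive rooms carry $Q$, and the negative rooms carry $R|_K$. The shift
now maps the hotel \emph{onto itself}, so nothing of $R|_K$ has to survive the
splitting. We may split until no two points of the hotel are equivalent, and then
the shift has no structure left to respect. In this situation both steps have
short direct proofs. The splitting is given by a two-case rule for labelling
paths, and the extension is assembled from transpositions of finite paths.

The argument needs no theory of \'etale subsets, no comparison lemma of
Glasner--Weiss type, and no appeal to Krieger's classification theorem. It also
proves more: $K$ may be any closed set that is null for all invariant measures,
and $Q\supseteq R|_K$ any relation that embeds continuously in a tail relation
(Theorem~\ref{t:absorption}). This condition on $Q$ is necessary.

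Besides the plan, several ingredients come from earlier work. The statement of
Lemma~\ref{l:extension} is a special case of the pointed Krieger theorem of
Melleray and Robert \cite[Theorem~3.11]{MR}, and of \cite[Lemma~4.15]{GPS04}; our
proof is a stripped-down intertwining in the tradition of Elliott \cite{Elliott}
and Krieger. For \'etale sets, Lemma~\ref{l:splitting} is essentially the
simplest case of Matui's splitting theorem, and both the use of labels and rule
(a) in its proof are taken from \cite{Matui}. Lemmas~\ref{l:diagram} and
\ref{l:room} are standard. What we add is the two-sided hotel, rule (b), which
handles arbitrary closed sets, and the proof of Lemma~\ref{l:extension} by
transpositions.

The paper is organized as follows. We first recall how an ample group gives rise
to a Bratteli diagram, and turn thinness into an inequality between numbers of
paths. Next comes the extension lemma. We then prove the splitting lemma and the
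absorption theorem, and deduce Melleray's statement (Corollary~\ref{c:ample}).
The last section checks the additional conclusions in Matui's statement.

\section{Background and vocabulary}

For an equivalence relation $R$ and a subset $K$ of its domain, we write
$R|_K=R\cap(K\times K)$. If $Q$ is an equivalence relation on $K$, then $R\vee Q$
is the smallest equivalence relation containing $R$ and $Q$.

A \emph{Bratteli diagram} consists of finite sets of vertices $V_n$ ($n\ge0$) and
finite sets $E_n$ of edges going from $V_{n-1}$ to $V_n$ ($n\geq 1$). The set
$V_0$ has a single element, the root. Every vertex emits an edge, and every
vertex but the root receives one. We denote by $E(v,w)$ the set of paths from $v$
to $w$, and by $P_n$ the set of paths from the root to level $n$.

The \emph{path space} consists of the infinite paths $x=x_1x_2\cdots$ starting at
the root. We write
\[
x_{(m,n]}=x_{m+1}\cdots x_n,\qquad x|_n=x_{(0,n]} .
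\]
The cylinders $[p]=\{x: x|_n=p\}$, for $p\in P_n$, form a clopen basis of a
compact topology. The \emph{tail relation} relates $x$ and $y$ when $x_n=y_n$ for
all large $n$. A Borel probability measure is \emph{invariant} if $[p]$ and $[q]$
have the same measure whenever $p$ and $q$ end at the same vertex. To
\emph{telescope} a diagram is to keep only a subsequence of its levels, starting
with the root, and to use as edges the paths between consecutive remaining
levels. This does not affect the path space, the tail relation or the invariant
measures.

Given a closed subset $Z$ of the path space, we set
\[
Z_n=\{z|_n : z\in Z\},\qquad Z_n(w)=\{p\in Z_n : p\text{ ends at }w\}.
\]
Since $Z$ is closed, $x$ belongs to $Z$ as soon as $x|_n\in Z_n$ for infinitely
many $n$.

Let $Y$ be a nonempty compact, metrizable, $0$-dimensional space. A group of
homeomorphisms of $Y$ is \emph{full} if it contains every homeomorphism that
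agrees locally with its elements. It is \emph{ample} if it is full, countable and
locally finite, and each of its elements has a clopen set of fixed points. The
orbit relation of a group $\Gamma$ is denoted by $R_\Gamma$. We include a proof
of the following well-known fact (compare \cite[Lemma~2.1]{Krieger} and
\cite[Theorem~3.9]{GPS04}).

\begin{lemma}\label{l:diagram}
Let $\Gamma$ be an ample group over $Y$. One can identify $Y$ with the path space
of a Bratteli diagram in such a way that $R_\Gamma$ is the tail relation and
every invariant measure of the diagram is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
Write $\Gamma$ as an increasing union of finite groups $G_n$, with $G_0$ trivial.
For $g\in\Gamma$, the set of points moved by $g$ is a finite union of clopen sets
$U$ with $gU\cap U=\emptyset$. Hence there are finer and finer clopen partitions
$\mcA_0=\{Y\},\mcA_1,\dots$, with mesh tending to $0$, such that $\mcA_n$ is
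$G_n$-invariant and an element of $G_n$ which preserves an atom of $\mcA_n$ fixes
it pointwise.

Let $V_n=\mcA_n/G_n$ and $E_n=\mcA_n/G_{n-1}$. If $A\in\mcA_n$ is contained in
$B\in\mcA_{n-1}$, the edge $G_{n-1}A$ goes from $G_{n-1}B$ to $G_nA$. The
stabilizer of $B$ in $G_{n-1}$ fixes $B$ pointwise, so each edge leaving
$G_{n-1}B$ has exactly one member contained in $B$. By induction, the atoms of
$\mcA_n$ correspond bijectively to the elements of $P_n$. Thus, if $A_n(y)$ is
the atom of $\mcA_n$ containing $y$, the map
$y\mapsto(G_{n-1}A_n(y))_{n\geq1}$ is a homeomorphism onto the path space.

An element of $G_n$ does not change the edges beyond level $n$, and the
$G_n$-orbits of atoms of $\mcA_n$ are the families of cylinders ending at a given
vertex. So two points lie in the same $G_n$-orbit exactly when their edges beyond
level $n$ agree. Both assertions follow.
\end{proof}

\section{Thin subsets}

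In this section we fix a Bratteli diagram whose path space $X$ is a Cantor space
and whose tail relation is minimal.

\begin{defn}
A closed set $K\subseteq X$ is \emph{thin} if it is null for every invariant
measure.
\end{defn}

Thinness will be used only through the next lemma, a variant of
\cite[Lemma~4.12]{GPS04}.

\begin{lemma}\label{l:room}
Let $K$ be thin and let $(d_n)_{n\geq1}$ be positive integers. After telescoping,
\[
|E(v,w)|>2\bigl(|K_n(w)|+d_n\bigr)
\qquad\text{for all } n\geq 1,\ v\in V_{n-1},\ w\in V_n .
\]
\end{lemma}

\begin{proof}
Fix a vertex $v$ and an integer $d$. It is enough to show that
$|E(v,w)|>2(|K_l(w)|+d)$ for all large $l$ and all $w\in V_l$, since the levels
to be kept can then be chosen one after the other.

Suppose that this fails at some $w_l\in V_l$ for infinitely many $l$. Let $N_l$
be the number of paths from the root to $w_l$. Continue all of them by the same
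infinite path, and let $\mu_l$ be the uniform probability measure on the
resulting $N_l$ points. Along a subsequence, $\mu_l$ converges weakly to a
measure $\mu$, which is invariant.

Every cylinder $[p]$ has positive $\mu$-measure. Indeed, by minimality $X$ is
covered by the countably many cylinders $[q]$ such that $q$ ends at the same
vertex as some extension of $p$, and these have measure at most $\mu([p])$. As
$X$ contains arbitrarily many disjoint cylinders, it follows that $N_l\to\infty$
along the subsequence.

Now let $p$ be a path from the root to $v$, and let $U_k=\bigcup_{q\in K_k}[q]$.
For fixed $k$ and large $l$ in the subsequence,
\[
\mu_l([p])=\frac{|E(v,w_l)|}{N_l}
\le\frac{2|K_l(w_l)|+2d}{N_l}\le2\mu_l(U_k)+\frac{2d}{N_l}.
\]
Hence $0<\mu([p])\le2\mu(U_k)$ for every $k$. This is impossible, because $U_k$
decreases to $K$ and $\mu(K)=0$.
\end{proof}

\section{A special case of the pointed Krieger theorem}

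\begin{defn}
A Bratteli diagram is \emph{complete} if every vertex is joined by an edge to
every vertex of the next level. It \emph{separates} a closed set $Z$ if, for each
$n$, distinct elements of $Z_n$ end at distinct vertices.
\end{defn}

\begin{lemma}\label{l:extension}
Let $R$ be the tail relation of a complete Bratteli diagram which separates a
closed set $Z$. Then every homeomorphism $f\colon Z\to Z$ extends to a
homeomorphism $h$ of the path space such that $(h\times h)R=R$.
\end{lemma}

\begin{proof}
We are going to choose levels $0=m_0<m_1<m_2<\cdots$ and, for each $n\geq0$, an
involution $\pi_n$ of the set of paths from level $m_n$ to level $m_{n+2}$, which
preserves both endpoints of every path. These data define two maps
\begin{align*}
g_0(x)&=\pi_0(x_{(m_0,m_2]})\;\pi_2(x_{(m_2,m_4]})\;\pi_4(x_{(m_4,m_6]})\cdots,\\
g_1(x)&=x_{(m_0,m_1]}\;\pi_1(x_{(m_1,m_3]})\;\pi_3(x_{(m_3,m_5]})\cdots.
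\end{align*}
They act block by block, so they are continuous involutions of the path space
and they preserve $R$. We shall arrange that, for every $n$,
\begin{equation}\label{e:agree}
g_0(z)|_{m_n}=g_1(f(z))|_{m_n}\qquad\text{for all }z\in Z.
\end{equation}
Then $g_0=g_1\circ f$ on $Z$, and $h=g_1\circ g_0$ is the desired extension.

Set $m_1=1$; for $n=0$ condition \eqref{e:agree} is empty. Assume that
$m_0,\dots,m_{n+1}$ and $\pi_0,\dots,\pi_{n-1}$ have been chosen and that
\eqref{e:agree} holds for $n$.

Suppose first that $n$ is even. Then $g_0$ is already defined up to level $m_n$,
and $g_1$ up to level $m_{n+1}$. For $z\in Z$, let
\[
u(z)=g_1(f(z))_{(m_n,m_{n+1}]} .
\]
This is a locally constant function of $z$, so we may choose $m_{n+2}>m_{n+1}$
such that $u(z)$ depends only on $p=z|_{m_{n+2}}$. By \eqref{e:agree}, $u(z)$
starts at the vertex of level $m_n$ on $g_0(z)$, which is also the vertex of
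level $m_n$ on $z$. By completeness, $u(z)$ can be prolonged to a path $q_p$
ending where $p$ ends. Thus $q_p$ and $p_{(m_n,m_{n+2}]}$ have the same
endpoints. Let $\pi_n$ exchange these two paths for each $p\in Z_{m_{n+2}}$, and
fix all other paths. The exchanges do not interfere with one another, since
distinct $p$ end at distinct vertices. Now $g_0(z)_{(m_n,m_{n+1}]}=u(z)$ for all
$z\in Z$, which gives \eqref{e:agree} for $n+1$.

Condition \eqref{e:agree} is unchanged if we swap $g_0$ with $g_1$ and replace
$f$ by $f^{-1}$. After this substitution, the same step applies when $n$ is odd.
\end{proof}

\section{The absorption theorem}

We first show how to reach the setting of Lemma~\ref{l:extension}. The idea is to
label each finite path by an element of $Z_n$, and to regard the labels as the
vertices of a new diagram.

\begin{lemma}\label{l:splitting}
Consider a Bratteli diagram with path space $X$ and tail relation $R$, and a
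nonempty closed set $Z\subseteq X$ such that
\begin{equation}\label{e:room}
|E(v,w)|>2|Z_n(w)|\qquad\text{for all } n\geq1,\ v\in V_{n-1},\ w\in V_n .
\end{equation}
Then $X$ is also the path space of a complete Bratteli diagram which separates
$Z$, and whose tail relation $R'$ satisfies $R=R'\vee R|_Z$.
\end{lemma}

\begin{proof}
For $w\in V_n$, define the set of \emph{labels} $L(w)$ to be $Z_n(w)$ if this set
is nonempty, and $\{w\}$ otherwise. The only label of the root is the empty path.
Call an edge of $E_n$ \emph{free} if it is not the last edge of an element of
$Z_n$. By \eqref{e:room}, there are at least $|Z_n(w)|+1\geq|L(w)|$ free edges
from any $v\in V_{n-1}$ to any $w\in V_n$. Choose a map $\tau$ which, for all
such $v$ and $w$, sends the free edges from $v$ to $w$ \emph{onto} $L(w)$. Fix
also a linear order on each $Z_n$.

Given an edge $e\in E_n$ from $v$ to $w$ and a label $a\in L(v)$, define
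$a\cdot e\in L(w)$ as follows.
\begin{enumerate}
\item[(a)] If $e$ is free, then $a\cdot e=\tau(e)$.
\item[(b)] If $e$ is not free, then $Z_{n-1}(v)\neq\emptyset$, so $a$ is a path
ending at $v$. Among the elements of $Z_n$ which share the longest final segment
with the path $ae$, let $a\cdot e$ be the first one. Its last edge is $e$, so it
belongs to $L(w)$.
\end{enumerate}
Note that $a\cdot e=ae$ whenever $ae\in Z_n$.

The new diagram has vertex set $\bigsqcup_{w\in V_n}L(w)$ at level $n$, and one
edge from $a$ to $a\cdot e$ for each pair $(a,e)$ as above. It is complete by
rule (a). Each path from the root in the old diagram lifts to exactly one path
from the root in the new one, and this identifies the two path spaces
homeomorphically. The lift of $x$ passes through the vertices $\lambda_n(x)$
given by $\lambda_n(x)=\lambda_{n-1}(x)\cdot x_n$. Consequently
\begin{equation}\label{e:newtail}
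(x,y)\in R'\iff\exists n\ \ \bigl(\lambda_n(x)=\lambda_n(y)\text{ and }
x_k=y_k\text{ for all }k>n\bigr).
\end{equation}
In particular $R'\subseteq R$. For $z\in Z$ we have $\lambda_n(z)=z|_n$ by
induction, so the new diagram separates $Z$.

It remains to prove that every pair $(x,y)\in R\setminus R'$ belongs to
$R'\vee R|_Z$. Fix $m$ such that $x_k=y_k$ for $k>m$. By \eqref{e:newtail},
$\lambda_n(x)\neq\lambda_n(y)$ for all $n\geq m$. Hence no edge $x_n$ with $n>m$
is free, and $\lambda_n(x),\lambda_n(y)\in Z_n$ for all $n\geq m$.

We claim that both $\lambda_n(x)$ and $\lambda_n(y)$ end with $u_n=x_{(m,n]}$.
This is trivial for $n=m$. If it holds for $n-1$, then the two paths
$\lambda_{n-1}(x)x_n$ and $\lambda_{n-1}(y)x_n$ end with $u_n$. If no element of
$Z_n$ ended with $u_n$, then each element of $Z_n$ would share the same final
segments with these two paths, and rule (b) would give
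$\lambda_n(x)=\lambda_n(y)$. So some element of $Z_n$ ends with $u_n$, and by
rule (b) so do $\lambda_n(x)$ and $\lambda_n(y)$. This proves the claim.

Since $P_m$ is finite, there is $p\in P_m$ such that $\lambda_n(x)=pu_n$ for
infinitely many $n$. Let $z=p\,x_{m+1}x_{m+2}\cdots$. For these $n$ we have
$z|_n=\lambda_n(x)\in Z_n$. Thus $z\in Z$, and $\lambda_n(z)=z|_n=\lambda_n(x)$,
so $(x,z)\in R'$ by \eqref{e:newtail}. In the same way $(y,z')\in R'$ for some
$z'\in Z$. As $(z,z')\in R|_Z$, we are done.
\end{proof}

\begin{defn}
A \emph{code} for an equivalence relation $Q$ on a compact space $K$ is a
continuous injection $c=(c_n)_{n\geq1}$ of $K$ into a product of finite sets,
such that $(y,y')\in Q$ if and only if $c_n(y)=c_n(y')$ for all large $n$.
\end{defn}

For instance, the restriction of a tail relation to a closed set has a code,
namely the sequence of edges. By Lemma~\ref{l:diagram}, the orbit relation of an
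ample group has one too.

\begin{theorem}[The absorption theorem]\label{t:absorption}
Consider a Bratteli diagram whose path space $X$ is a Cantor space and whose tail
relation $R$ is minimal. Let $K\subseteq X$ be closed and thin, and let $Q$ be an
equivalence relation on $K$ which contains $R|_K$ and has a code. Then $R\vee Q$
is orbit equivalent to $R$.
\end{theorem}

\begin{proof}
We may assume that $K$ is nonempty. Fix a code $c^+$ for $Q$ and a code $c^-$ for
$R|_K$. Let $H=(K\times\Z)\cup\{\infty\}$ be the one-point compactification of
$K\times\Z$, and let $H^*=H\setminus(K\times\{0\})$. Using a new symbol $*$,
define a map $c$ on $H^*$ by $c(\infty)=(*,*,\dots)$ and
\[
c(y,k)=\bigl(\underbrace{*,\dots,*}_{|k|},\,(k,c^\pm_1(y)),\,
(k,c^\pm_2(y)),\dots\bigr),
\]
where $\pm$ is the sign of $k$. The map $c$ is injective. Its $n$-th coordinate
equals $*$ when $|k|\geq n$, so it is locally constant and takes its values in a
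finite set $C_n$.

Apply Lemma~\ref{l:room} with $d_n=|C_1|\cdots|C_n|$, and from now on work in the
telescoped diagram. Pick a vertex $v_n$ at each level. There are more than $d_n$
edges from $v_{n-1}$ to $v_n$ which are not used by any point of $K$, so we may
identify $C_n$ with a set of such edges. Then $c$ takes its values in $X$, and no
point of $c(H^*)$ is $R$-equivalent to a point of $K$. Put
\[
Z=K\sqcup c(H^*).
\]
This set is closed, and $|Z_n(w)|\le|K_n(w)|+d_n$, so \eqref{e:room} holds. Let
$R'$ be the relation given by Lemma~\ref{l:splitting}.

Identify $H$ with $Z$, by means of $(y,0)\mapsto y$ on $K\times\{0\}$ and of $c$
on $H^*$. The relations $R|_Z$ and $S=R|_Z\vee Q$ on $Z$ both leave the point
$\infty$ and each set $K\times\{k\}$ invariant. On $K\times\{k\}$ they are as
follows:
\[
\begin{array}{c|ccc}
 & k<0 & k=0 & k>0\\ \hline
R|_Z & R|_K & R|_K & Q\\
S & R|_K & Q & Q
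\end{array}
\]
So the homeomorphism $f$ of $Z$ defined by $f(y,k)=(y,k+1)$ and
$f(\infty)=\infty$ satisfies $(f\times f)S=R|_Z$. By Lemma~\ref{l:extension},
applied to the diagram of $R'$, it extends to a homeomorphism $h$ of $X$ with
$(h\times h)R'=R'$. Since $R=R'\vee R|_Z$, we conclude that
\[
(h\times h)(R\vee Q)=(h\times h)(R'\vee S)=R'\vee R|_Z=R. \qedhere
\]
\end{proof}

\begin{remark}
The existence of a code is necessary. Indeed, $Q\supseteq R|_K$ implies
$(R\vee Q)|_K=Q$, so any homeomorphism carrying $R\vee Q$ to $R$ restricts to a
code for $Q$.
\end{remark}

To state the main theorem of \cite{Melleray}, we recall its terminology. Let
$\Gamma$ be an ample group over the Cantor space $X$. A closed set $K$ is
\emph{$\Gamma$-malleable} if it is null for every $\Gamma$-invariant probability
measure, and $\gamma A\cap K$ is clopen in $K$ for every $\gamma\in\Gamma$ and
every clopen subset $A$ of $K$. Each involution $\delta\in\Gamma$ then induces a
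homeomorphism $\delta_K$ of $K$, which sends $x$ to $\delta(x)$ if
$\delta(x)\in K$ and fixes $x$ otherwise. The full group generated by these maps
is denoted by $\Gamma_K$. For a group $\Sigma$ of homeomorphisms of $K$, one
writes $R_\Gamma(K,\Sigma)=R_\Gamma\vee R_\Sigma$.

\begin{corollary}\label{c:ample}
Let $\Gamma$ be an ample group acting minimally on the Cantor space, $K$ a
$\Gamma$-malleable set, and $\Sigma\supseteq\Gamma_K$ an ample group over $K$.
Then $R_\Gamma(K,\Sigma)$ and $R_\Gamma$ are orbit equivalent.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:diagram}, $R_\Gamma$ is the tail relation of a diagram for which
$K$ is thin, and $R_\Sigma$ has a code. To apply Theorem~\ref{t:absorption}, we
only have to check that $R_\Gamma|_K\subseteq R_\Sigma$. Let $x$ and $\gamma(x)$
be distinct points of $K$, with $\gamma\in\Gamma$, and choose a clopen set
$U\ni x$ disjoint from $\gamma U$. The involution $\delta$ equal to $\gamma$ on
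$U$, to $\gamma^{-1}$ on $\gamma U$ and to the identity elsewhere belongs to
$\Gamma$. Then $\delta_K\in\Sigma$ and $\delta_K(x)=\gamma(x)$.
\end{proof}

\section{Connection to Matui's statement}

Matui's formulation \cite[Theorem~3.2]{Matui} also keeps track of topologies. A
tail relation $R$ is topologized by declaring each subrelation
\[
R_n=\{(x,y): x_k=y_k\text{ for all }k>n\}
\]
to be open, with the topology it inherits from the square of the path space.
Telescoping does not change this topology. By \cite[Theorem~3.9]{GPS04}, every AF
relation on a compact, metrizable, $0$-dimensional space is isomorphic, as a
topological equivalence relation, to such a tail relation. A closed set $K$ is
called \emph{$R$-\'etale} if $R|_K$ is \'etale for the relative topology.

\begin{corollary}
Let $R$ be a minimal AF relation on the Cantor space $X$, let $K$ be closed and
thin, and let $Q\supseteq R|_K$ be an AF relation on $K$. There is a
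homeomorphism $h$ of $X$ such that:
\begin{enumerate}
\item $(h\times h)(R\vee Q)=R$;
\item $h\times h$ restricts to a homeomorphism from $Q$ onto $R|_{h(K)}$;
\item $h(K)$ is closed, $R$-\'etale and thin.
\end{enumerate}
\end{corollary}

Matui assumes in addition that $K$ is $R$-\'etale and that the inclusion of
$R|_K$ in $Q$ is continuous.

\begin{proof}
Represent $R$ and $Q$ by diagrams, and run the proof of
Theorem~\ref{t:absorption} with $c^+$ the sequence of edges in the diagram of
$Q$. This gives (1). For $y\in K$ we have
\[
h(y)=c(y,1)=\bigl(*,(1,c_1^+(y)),(1,c_2^+(y)),\dots\bigr).
\]
So $h\times h$ maps $Q_n$ homeomorphically onto $R_{n+1}|_{h(K)}$, where
$R_{n+1}$ refers to the telescoped diagram. These sets form open covers of $Q$
and of $R|_{h(K)}$, which proves (2). Since $Q$ is \'etale, it follows that the
closed set $h(K)$ is $R$-\'etale.

Finally, by \eqref{e:room} there are at least $2|P_{n-1}|\,|Z_n(w)|$ paths from
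the root to each $w\in V_n$. An invariant measure $\mu$ gives the same mass to
all the corresponding cylinders, and only $|Z_n(w)|$ of them meet $Z$. Hence
$\mu(Z)\le1/(2|P_{n-1}|)$ for every $n$, and $\mu(Z)=0$. As $h(K)\subseteq Z$,
this completes the proof of (3).
\end{proof}

\end{document}
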